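\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathrm d}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Square root cancellation for nilflows]
{On square root cancellation \\ for higher step nilflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Flaminio and Forni on the speed
of equidistribution of almost all orbits of Diophantine quasi-Abelian
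nilflows. One integration by parts bounds ergodic integrals in mean
square, and the bisection argument of Rademacher and Menshov makes the
bound pointwise. The proof applies to every compact nilmanifold and to
every Diophantine exponent. It replaces the original rate, whose exponent
decays quadratically with the number of steps, by $L^{-1/2+\epsilon}$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\label{sec:intro}

This paper contains a short proof of the effective equidistribution
theorem of L.~Flaminio and G.~Forni \cite{FF14} for nilflows of higher
step. A nilflow is uniquely ergodic as soon as the linear flow it induces
on the base torus is minimal \cite{AGH63}. When that linear flow is
Diophantine, the work of B.~Green and T.~Tao \cite{GT12} yields a power
saving for the ergodic integrals along every orbit, with an unspecified
exponent. The theorem of \cite{FF14} gives an explicit exponent for
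\emph{almost every} orbit, on a special class of nilmanifolds. We show
that, once a null set of orbits may be discarded, an elementary mean
square estimate is enough.

\smallskip
Let $G$ be a connected, simply connected, $k$-step nilpotent Lie group
with Lie algebra $\g$, let $\Gamma\subset G$ be any lattice, and endow
the compact nilmanifold $M=\Gamma\backslash G$ with its invariant
probability measure. One calls $M$ \emph{quasi-Abelian} if $\g$ has an
Abelian ideal of codimension one. An element $X\in\g$ generates the
nilflow $\phi^t(x)=x\exp(tX)$. If $\g$ has $n+1$ generators, the base
torus $\Gamma[G,G]\backslash G$ is identified with $\T^{n+1}$, and
$\phi^t$ projects to the translation by $t\alpha$, where
$\alpha\in\R^{n+1}$ is the \emph{frequency vector} of the flow.

The Diophantine condition of \cite{FF14} counts close returns. Write
$\Vert\cdot\Vert_\Z$ for the distance to $\Z$. For $\nu\ge1$, a vector
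$\alpha'=(\alpha_1,\dots,\alpha_n)\in(\R\setminus\Q)^n$ belongs to
$D_n(\nu)$ if there is $C(\alpha')>0$ such that, for all integers
$N\ge1$ and all $\delta>0$,
\begin{equation}
\label{eq:Dn}
\#\bigl\{q\in\Z : 0<|q|\le N,\ \max_i\Vert q\alpha_i\Vert_\Z\le
\delta^{1/n}\bigr\}\le C(\alpha')\max\{N^{1-1/\nu},N\delta\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{FF14}}]
\label{thm:FF}
Suppose that $M$ is quasi-Abelian, of step $k\ge2$, on $n+1$ generators,
and that $\alpha=(1,\alpha')$ with $\alpha'\in D_n(\nu)$ and
$\nu\le k/2$. There are a Sobolev norm $|\cdot|_r$ and, for each
$\epsilon>0$, a positive function $K_\epsilon$, belonging to $L^p(M)$ for
all $p\in[1,2)$, such that
\[
\Bigl|\frac1L\int_0^L f\circ\phi^t(x)\,\D t\Bigr|\le K_\epsilon(x)\,
L^{-\frac{2}{3(k+2n-2)(k-1)}+\epsilon}\,|f|_r
\]
for almost all $x\in M$, all $f\in C^\infty(M)$ of zero average and all
$L\ge1$.
\end{theorem}

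Our proof makes no use of the Abelian ideal, nor of the restriction on
$\nu$. All it needs is the classical condition that, for some $c,\tau>0$,
\begin{equation}
\label{eq:DC}
|\ell\cdot\alpha|\ge c\,|\ell|^{-\tau}\qquad\text{for all }
\ell\in\Z^{n+1}\setminus\{0\}.
\end{equation}
This follows from \eqref{eq:Dn}, with $\tau=n\nu$ (see
Lemma~\ref{lem:dioph}). We therefore prove the following stronger
statement, in which $|\cdot|_r$ is the standard $L^2$ Sobolev norm of
order $r$.

\begin{theorem}
\label{thm:main}
Let $M$ be any compact nilmanifold, of dimension $d$, and let $(\phi^t)$
be a nilflow on $M$ whose frequency vector satisfies \eqref{eq:DC}. Let
$r>(d+\tau+1)/2$. For each $\epsilon>0$ there is a positive function
$K_\epsilon\in L^2(M)$ such that, outside a single null set of points
$x\in M$,
\[
\Bigl|\frac1L\int_0^L f\circ\phi^t(x)\,\D t\Bigr|\le K_\epsilon(x)\,
L^{-\frac12+\epsilon}\,|f|_r
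\]
for all $f\in C^\infty(M)$ of zero average and all $L\ge1$.
\end{theorem}

The main application in \cite{FF14} is a bound on Weyl sums of degree
$k$, uniform in the two lowest coefficients, with exponent
$1-\frac{2}{3k(k-1)}+\epsilon$ \cite[Corollary 1.2]{FF14}. It is derived
there from a variant of Theorem~\ref{thm:FF} in which $K_\epsilon$ has
additional invariance properties. We do not reprove that variant, since
the bound can be obtained directly. Let $e(t):=\exp(2\pi\imath t)$.

\begin{theorem}
\label{thm:weyl}
Let $k\ge3$ and $a_k\in\R$. For each $\epsilon>0$ there is a positive
function $K_\epsilon\in L^2(\T^{k-2})$ such that, for almost all
$(a_2,\dots,a_{k-1})$, all $a_0,a_1\in\R$ and all integers $N\ge1$,
\[
\Bigl|\sum_{m=0}^{N-1}e(a_km^k+\dots+a_1m+a_0)\Bigr|\le
K_\epsilon(a_2,\dots,a_{k-1})\,N^{\frac34+\epsilon}.
\]
\end{theorem}

As $1-\frac{2}{3k(k-1)}\ge\frac89$ for $k\ge3$, this contains the
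corollary of \cite{FF14}, apart from the classical case $k=2$, for which
see Remark~\ref{rem:quadratic}. We include Theorem~\ref{thm:weyl} only
for the sake of its short proof. Exponents which tend to $1/2$ as $k$
grows were derived from Vinogradov's mean value theorem by T.~D.~Wooley
\cite{Woo16} and by C.~Chen and I.~Shparlinski \cite{CS19b}.

\medskip
The original proof of Theorem~\ref{thm:FF} fills sections 3 to 6 of
\cite{FF14}. It combines Kirillov theory, estimates for the cohomological
equation, the scaling of invariant distributions, a Sobolev trace theorem
and bounds on the average width of orbit segments. The later treatments
known to us follow the same scheme. Forni's lecture notes \cite{For16}
present it in the simpler filiform case, and M.~Kim \cite{Kim20} extends
it to Lie algebras satisfying a transversality condition. Flaminio and
Forni \cite{FF23} have since used it to obtain uniform bounds for
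filiform nilflows. None of these tools appears below. On the other hand,
our argument says nothing about a prescribed orbit, so it is no
substitute for \cite{GT12} or \cite{FF23}.

The proof joins two known ideas. The first is that shear produces decay
of correlations, through an integration by parts. It goes back to
B.~Marcus \cite{Mar77}; see \cite{FU12} for a quantitative version,
\cite{RT21} for a formulation in terms of commutators, and \cite{AFRU19}
for shear in general nilflows. The commutation relation we use is the one
behind the Lebesgue spectrum of nilflows in the complement of the toral
factor \cite{AGH63,Par70}, and the small divisor it produces already
occurs in the study of the cohomological equation in \cite{FF07}. The
second idea is the bisection argument of Rademacher and Menshov; see
\cite{Mor76} for general forms, and \cite[Appendix A]{CS19a} for its
application to Weyl sums all of whose coefficients are generic. We have
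not found Theorem~\ref{thm:main} in the literature. Beyond elementary Lie
theory, we quote only Mal'cev's theorem on the rationality of the
descending central series, the spectral theorem for the Laplacian of a
compact manifold, and the Sobolev embedding theorem.

Section~\ref{sec:nil} fixes the notation and derives \eqref{eq:DC} from
\eqref{eq:Dn}. In section~\ref{sec:mean} we bound the ergodic integrals
of eigenfunctions of the Laplacian in mean square. In
section~\ref{sec:bounds} we pass to pointwise bounds and prove the three
theorems.

\section{Nilflows and Diophantine conditions}
\label{sec:nil}

In this section we recall the few facts on nilmanifolds that will be
needed, and we compare the two Diophantine conditions.

\subsection{Nilmanifolds and integral forms}
\label{ss:forms}

Let $\g_1=\g$ and $\g_{j+1}=[\g,\g_j]$, so that $\g_{k+1}=0$ and
$[\g_i,\g_j]\subset\g_{i+j}$. Let $G_j=\exp\g_j$. By Mal'cev's theorem
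\cite[\S\S5.1--5.2]{CG90}, each $\g_j$ has a basis contained in
$\log\Gamma$, and the image of $\Gamma$ in $G/G_2$ is a lattice. We fix
such a basis $\mathcal B_j$ for each $j$. The identification of the base
torus with $\T^{n+1}$ is given by a linear map $\pr:\g\to\R^{n+1}$ with
kernel $\g_2$, such that $\pr(\log\Gamma)=\Z^{n+1}$ and $\pr(X)=\alpha$.

\begin{definition}
An \emph{integral form of level $j$} is a real linear form on $\g_j$
which vanishes on $\g_{j+1}$ and takes integer values on
$\g_j\cap\log\Gamma$.
\end{definition}

We fix a Euclidean norm $|\cdot|$ on $\g$ and give linear forms the dual
norm. Through $\pr$, the integral forms of level $1$ correspond to the
vectors of $\Z^{n+1}$. Up to a change of the constant $c$,
condition~\eqref{eq:DC} therefore reads
\begin{equation}
\label{eq:DCX}
|\ell(X)|\ge c\,|\ell|^{-\tau}\qquad
\text{for every integral form $\ell\ne0$ of level $1$.}
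\end{equation}

\subsection{Diophantine estimates}

The next lemma is a transference principle in the spirit of Khintchine's.
An orbit with few close returns spreads over a definite part of the
torus, so it cannot stay near the kernel of a character.

\begin{lemma}
\label{lem:dioph}
If $\alpha'\in D_n(\nu)$, then $\alpha=(1,\alpha')$ satisfies
\eqref{eq:DC} with $\tau=n\nu$.
\end{lemma}

\begin{proof}
Let $B:=1+C(\alpha')$. Given $N\ge1$, put $\delta=N^{-1/\nu}$, so that
$N\delta=N^{1-1/\nu}\ge1$. Consider the $N$ cubes
\[
q\alpha'+[0,\delta^{1/n})^n\subset\T^n,\qquad 0\le q<N,
\]
each of measure $\delta$. If the cubes of indices $q\ne q'$ meet, then
$q-q'$ is counted in \eqref{eq:Dn}. Hence no point lies in more than
$1+C(\alpha')N\delta\le BN\delta$ cubes, and their union $U$ has measure
at least $1/B$.

Let $\ell=(\ell_0,m)\in\Z\times\Z^n$ be non-zero. We may assume $m\ne0$,
since otherwise $|\ell\cdot\alpha|\ge1$. With $|m|_1:=\sum|m_i|$, every
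$y\in U$ satisfies
\[
\Vert m\cdot y\Vert_\Z\le N|\ell\cdot\alpha|+|m|_1\,\delta^{1/n}.
\]
The map $y\mapsto m\cdot y$ sends the Haar measure of $\T^n$ to that of
$\T$. Consequently
\[
1/B\le 2N|\ell\cdot\alpha|+2|m|_1N^{-1/(n\nu)}.
\]
For $N=\lceil(4B|m|_1)^{n\nu}\rceil$ the last term is at most $1/(2B)$.
Thus $|\ell\cdot\alpha|\ge1/(4BN)$, which is the required bound.
\end{proof}

\section{Mean square estimates}
\label{sec:mean}

In this section we choose a basis of eigenfunctions of the Laplacian
adapted to the descending central series, and we estimate their ergodic
integrals in $L^2$. The symbols $\Vert\cdot\Vert$ and
$\langle\cdot,\cdot\rangle$ denote the $L^2$ norm and inner product.

\subsection{Sobolev norms and eigenfunctions}

The Lie algebra $\g$ acts on $C^\infty(M)$ by the skew-symmetric
operators $Vf(x)=\frac{\D}{\D u}f(x\exp uV)|_{u=0}$. Let
$V_1,\dots,V_d$ be an orthonormal basis of $\g$ and set
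\[
\Delta:=-(V_1^2+\dots+V_d^2),\qquad
|f|_\sigma:=\Vert(1+\Delta)^{\sigma/2}f\Vert .
\]
The operator $\Delta$ is elliptic, and its kernel consists of the
constants. We use two standard facts \cite[Chapters 4 and 5]{Tay11}: the
space $L^2(M)$ is the orthogonal sum of the eigenspaces of $\Delta$,
which are finite dimensional spaces of smooth functions; and
\begin{equation}
\label{eq:sobolev}
\sup_M|f|\le C_\sigma|f|_\sigma\qquad\text{for }\sigma>d/2 .
\end{equation}

\begin{lemma}
\label{lem:basis}
The space of zero-average functions in $L^2(M)$ has an orthonormal basis
of eigenfunctions of $\Delta$ with the following property. For each
element $\psi$ of the basis there are $j\in\{1,\dots,k\}$ and an integral
form $\chi\ne0$ of level $j$ such that
\begin{equation}
\label{eq:chi}
V\psi=2\pi\imath\,\chi(V)\,\psi\qquad\text{for all }V\in\g_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be an eigenspace of $\Delta$ with non-zero eigenvalue, and let
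$E_j\subset E$ be the subspace annihilated by $\g_j$. Then
$0=E_1\subset\dots\subset E_{k+1}=E$. The smooth functions annihilated by
the ideal $\g_{j+1}$ form a $\g$-invariant space, on which every
$V\in\g_j$ commutes with $\g$, hence with $\Delta$. Thus $\g_j$ acts on
$E_{j+1}$ by commuting skew-adjoint operators, with common kernel $E_j$.
Diagonalising them on the orthogonal complement of $E_j$ in $E_{j+1}$, we
get orthonormal functions $\psi$ satisfying \eqref{eq:chi}, with real
forms $\chi\ne0$ which vanish on $\g_{j+1}$. As $j$ and $E$ vary, these
functions make up the basis.

To see that $\chi$ is integral, let $V\in\g_j$ with
$\gamma:=\exp V\in\Gamma$. For all $g\in G$ we have
$g\gamma\in\gamma g\,G_{j+1}$, and $\psi$ is invariant under $G_{j+1}$.
Hence $e(\chi(V))\,\psi(\Gamma g)=\psi(\Gamma g\gamma)=\psi(\Gamma g)$,
so that $\chi(V)\in\Z$.
\end{proof}

We fix such a basis $(\psi_i)$ and write
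$(1+\Delta)\psi_i=\lambda_i^2\psi_i$, with $\lambda_i\ge1$. Then
\begin{equation}
\label{eq:trace}
\sum_i\lambda_i^{-2\sigma}<\infty\qquad\text{for }\sigma>d/2 .
\end{equation}
Indeed, by \eqref{eq:sobolev} evaluation at a point $x$ has norm at most
$C_\sigma$ with respect to $|\cdot|_\sigma$. Bessel's inequality gives
$\sum_i\lambda_i^{-2\sigma}|\psi_i(x)|^2\le C_\sigma^2$, and we integrate
over $x$.

\subsection{Decay of correlations}

From now on $C$ denotes constants, not always the same, which do not
depend on the eigenfunction or on time.

\begin{proposition}
\label{prop:mean}
Assume \eqref{eq:DC}. For all $i$ and all $L\ge1$,
\[
\Bigl\Vert\int_0^L\psi_i\circ\phi^t\,\D t\Bigr\Vert^2\le
C\,\lambda_i^{\tau+1}\,L\,(1+\log L).
\]
\end{proposition}

\begin{proof}
We drop the index $i$ and take $j$ and $\chi$ as in
Lemma~\ref{lem:basis}. Since
$\sum_m\Vert V_m\psi\Vert^2=\langle\Delta\psi,\psi\rangle\le\lambda^2$,
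we have $\Vert V\psi\Vert\le\lambda|V|$ for all $V\in\g$. In particular
$|\chi|\le\lambda$, by \eqref{eq:chi}.

If $j=1$, then $\psi\circ\phi^t=e(t\chi(X))\,\psi$. The norm of the
integral is at most $L$, and it is also at most
$|\chi(X)|^{-1}\le C\lambda^\tau$, by \eqref{eq:DCX}. The product of these
two bounds gives the statement.

Let $j\ge2$. Since $\g_j=[\g,\g_{j-1}]$ and $\chi\ne0$, there is
$Y\in\mathcal B_{j-1}$ such that the linear form
\[
\ell(V):=\chi([V,Y]),\qquad V\in\g,
\]
is not zero. It vanishes on $\g_2$, because
$[\g_2,\g_{j-1}]\subset\g_{j+1}$. If $V\in\log\Gamma$, the commutator of
$\exp V$ and $\exp Y$ belongs to $\Gamma$, and by the
Baker--Campbell--Hausdorff formula its logarithm equals $[V,Y]$ modulo
$\g_{j+1}$. Hence $\ell(V)\in\Z$. Thus $\ell$ is an integral form of
level $1$, with $|\ell|\le C|\chi|\le C\lambda$, and \eqref{eq:DCX} gives
\begin{equation}
\label{eq:divisor}
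|\ell(X)|^{-1}\le C\lambda^{\tau}.
\end{equation}

The map $\phi^t$ carries the vector field $Y$ to $\Ad(\exp(-tX))Y$, which
equals $Y-t[X,Y]$ modulo $\g_{j+1}$. By \eqref{eq:chi} it follows that
\[
Y(\psi\circ\phi^t)=(Y\psi)\circ\phi^t
-2\pi\imath\,t\,\ell(X)\,\psi\circ\phi^t .
\]
We take the inner product with $\psi$ and integrate by parts on the left:
\[
2\pi\imath\,t\,\ell(X)\,\langle\psi\circ\phi^t,\psi\rangle=
\langle(Y\psi)\circ\phi^t,\psi\rangle+\langle\psi\circ\phi^t,Y\psi\rangle .
\]
The right hand side has modulus at most $2\Vert Y\psi\Vert\le C\lambda$.
By \eqref{eq:divisor} and the trivial bound
$|\langle\psi\circ\phi^t,\psi\rangle|\le1$, we obtain
\[
|\langle\psi\circ\phi^t,\psi\rangle|\le
C\lambda^{\tau+1}\min\{1,|t|^{-1}\}.
\]
Therefore
\[
\Bigl\Vert\int_0^L\psi\circ\phi^t\,\D t\Bigr\Vert^2=
\int_0^L\!\!\int_0^L\langle\psi\circ\phi^{t-u},\psi\rangle\,\D t\,\D u
\le 2C\lambda^{\tau+1}L\,(1+\log L). \qedhere
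\]
\end{proof}

\section{Bounds on ergodic averages}
\label{sec:bounds}

In this section we turn mean square estimates into estimates valid almost
everywhere and for all times. The same lemma serves for nilflows and for
Weyl sums.

\subsection{A maximal inequality}

The following is the Rademacher--Menshov argument, written for a
subadditive sequence.

\begin{lemma}
\label{lem:max}
Let $T$ be a measure preserving map of a probability space, and let
$(W_N)_{N\ge1}$ be non-negative measurable functions such that, for some
$A>0$ and $\beta\ge1/2$ and for all $N,N'\ge1$,
\[
W_{N+N'}\le W_N+W_{N'}\circ T^N,\qquad \Vert W_N\Vert\le AN^\beta .
\]
Then $\sup_N N^{-\beta-\epsilon}\,W_N$ belongs to $L^2$ for every
$\epsilon>0$.
\end{lemma}

\begin{proof}
Let $W_N^*:=\max\{W_1,\dots,W_N\}$. By subadditivity,
\[
W_{2N}^*\le W_N+\max\{W_N^*,\,W_N^*\circ T^N\}.
\]
Since $\max\{a,b\}^2\le a^2+b^2$, we get
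$\Vert W_{2N}^*\Vert\le AN^\beta+\sqrt2\,\Vert W_N^*\Vert$. As
$\sqrt2\le2^\beta$, induction gives
$\Vert W^*_{2^s}\Vert\le A(s+1)2^{s\beta}$ for all $s\ge0$. Splitting the
range of $N$ into the intervals $2^{s-1}<N\le2^s$, we find
\[
\bigl\Vert\sup_N N^{-\beta-\epsilon}\,W_N\bigr\Vert\le
\sum_{s\ge0}2^{(1-s)(\beta+\epsilon)}\Vert W^*_{2^s}\Vert\le
2^{\beta+\epsilon}A\sum_{s\ge0}(s+1)2^{-s\epsilon}<\infty. \qedhere
\]
\end{proof}

\subsection{Bounds for nilflows}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For integers $N\ge1$ and $x\in M$, let
\[
W_N(x):=\Bigl(\sum_i\lambda_i^{-2r}\,
\Bigl|\int_0^N\psi_i\circ\phi^t(x)\,\D t\Bigr|^2\Bigr)^{1/2}.
\]
By the triangle inequality for square summable sequences, $(W_N)$ is
subadditive with respect to $T=\phi^1$. By Proposition~\ref{prop:mean},
\[
\Vert W_N\Vert^2\le C\,N(1+\log N)\sum_i\lambda_i^{\tau+1-2r},
\]
and the series converges by \eqref{eq:trace}, since $2r-\tau-1>d$. We can
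thus apply Lemma~\ref{lem:max}, with $\beta=(1+\epsilon)/2$ and with
$\epsilon/2$ in place of $\epsilon$. It shows that
\[
K_\epsilon:=C_r+\sup_N N^{-\frac12-\epsilon}\,W_N\ \in\ L^2(M),
\]
where $C_r>0$ is the constant in \eqref{eq:sobolev}.

Let $f=\sum_i c_i\psi_i$ be a smooth function of zero average. Then
$|f|_r^2=\sum_i\lambda_i^{2r}|c_i|^2$, and the expansion of $f$ converges
uniformly by \eqref{eq:sobolev}. Given $L\ge1$, let $N$ be its integer
part. We estimate the integral over $[0,N]$ by the Cauchy--Schwarz
inequality in the index $i$, and the integral over $[N,L]$ by
\eqref{eq:sobolev}:
\[
\Bigl|\int_0^L f\circ\phi^t(x)\,\D t\Bigr|\le
\bigl(W_N(x)+C_r\bigr)\,|f|_r\le
K_\epsilon(x)\,L^{\frac12+\epsilon}\,|f|_r .
\]
This holds at every point $x$ at which $K_\epsilon$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FF}]
By Lemma~\ref{lem:dioph}, Theorem~\ref{thm:main} applies with
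$\tau=n\nu$. It remains to observe that $L^2(M)\subset L^p(M)$ for
$p\in[1,2)$, and that
$\frac{2}{3(k+2n-2)(k-1)}\le\frac13<\frac12$ for $k\ge2$ and $n\ge1$.
\end{proof}

\subsection{Bounds for Weyl sums}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Write $P(m)=a_km^k+\dots+a_0$. For
$a=(a_2,\dots,a_{k-1})\in\T^{k-2}$, let
\[
W_N(a):=\sup_{a_0,a_1}\Bigl|\sum_{m=0}^{N-1}e(P(m))\Bigr|.
\]
The substitution $P(m)\mapsto P(m+1)$ preserves $a_k$ and acts on $a$ by
the map $(Ta)_j=\sum_{i=j}^k\binom ij a_i$. This is an affine map of
$\T^{k-2}$ with unipotent linear part, so it preserves the Haar measure.
The continuous functions $W_N$ are subadditive with respect to $T$, as
one sees by splitting a sum of length $N+N'$ at $m=N$. Expanding the
square, as in Weyl's method, we have
\begin{equation}
\label{eq:weyl}
W_N(a)^2\le N+2\sum_{h=1}^{N-1}
\Bigl|\sum_{m=0}^{N-1-h}e\bigl(P(m+h)-P(m)\bigr)\Bigr|,
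\end{equation}
because the right hand side does not depend on $a_0$ or $a_1$. As
functions of $a_2$, the terms of the inner sum are exponentials with the
distinct frequencies $2hm+h^2$. Each inner sum thus has $L^2$ norm, hence
$L^1$ norm, at most $N^{1/2}$. Integrating \eqref{eq:weyl} we get
$\Vert W_N\Vert^2\le3N^{3/2}$. By Lemma~\ref{lem:max} with $\beta=3/4$,
we may take $K_\epsilon=\sup_N N^{-3/4-\epsilon}\,W_N$.
\end{proof}

\begin{remark}
\label{rem:quadratic}
For $k=2$ the hypothesis of \cite[Corollary 1.2]{FF14} is that
$\Vert qa_2\Vert_\Z\ge c/q$ for all $q\ge1$. The inner sum in
\eqref{eq:weyl} is then geometric, of modulus at most
$\Vert2ha_2\Vert_\Z^{-1}$, and the points $2ha_2\in\T$, $0\le h<N$, are
at mutual distance at least $c/(2N)$. Hence
$W_N^2\le N+8c^{-1}N(1+\log N)$, which gives that corollary in this case
as well.
\end{remark}

\begin{thebibliography}{AFRU19}

\bibitem[AFRU19]{AFRU19}
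A.~Avila, G.~Forni, D.~Ravotti and C.~Ulcigrai, \emph{Mixing for smooth
time-changes of general nilflows}, arXiv:1905.11628 (2019).

\bibitem[AGH63]{AGH63}
L.~Auslander, L.~Green and F.~Hahn, \emph{Flows on homogeneous spaces},
Annals of Mathematics Studies 53, Princeton University Press, 1963.

\bibitem[CG90]{CG90}
L.~Corwin and F.~P.~Greenleaf, \emph{Representations of nilpotent Lie
groups and their applications. Part I}, Cambridge University Press, 1990.

\bibitem[CS19a]{CS19a}
C.~Chen and I.~E.~Shparlinski, \emph{On large values of Weyl sums},
arXiv:1901.01551 (2019).

\bibitem[CS19b]{CS19b}
C.~Chen and I.~E.~Shparlinski, \emph{New bounds of Weyl sums},
arXiv:1903.07330 (2019).

\bibitem[FF07]{FF07}
L.~Flaminio and G.~Forni, \emph{On the cohomological equation for
nilflows}, J. Mod. Dyn. \textbf{1} (2007), no.~1, 37--60.

\bibitem[FF14]{FF14}
L.~Flaminio and G.~Forni, \emph{On effective equidistribution for higher
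step nilflows}, arXiv:1407.3640 (2014).

\bibitem[FF23]{FF23}
L.~Flaminio and G.~Forni, \emph{Equidistribution of nilflows and bounds
on Weyl sums}, arXiv:2302.03618 (2023).

\bibitem[For16]{For16}
G.~Forni, \emph{Effective equidistribution of nilflows and bounds on Weyl
sums}, Dynamics and Analytic Number Theory, London Math. Soc. Lecture
Note Ser. 437, Cambridge University Press, 2016.

\bibitem[FU12]{FU12}
G.~Forni and C.~Ulcigrai, \emph{Time-changes of horocycle flows}, J. Mod.
Dyn. \textbf{6} (2012), 251--273.

\bibitem[GT12]{GT12}
B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial
orbits on nilmanifolds}, Annals of Math. \textbf{175} (2012), 465--540.

\bibitem[Kim20]{Kim20}
M.~Kim, \emph{Effective equidistribution for generalized higher step
nilflows}, arXiv:2001.09789 (2020).

\bibitem[Mar77]{Mar77}
B.~Marcus, \emph{Ergodic properties of horocycle flows for surfaces of
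negative curvature}, Annals of Math. \textbf{105} (1977), 81--105.

\bibitem[M\'or76]{Mor76}
F.~M\'oricz, \emph{Moment inequalities and the strong laws of large
numbers}, Z. Wahrscheinlichkeitstheorie und Verw. Gebiete \textbf{35}
(1976), no.~4, 299--314.

\bibitem[Par70]{Par70}
W.~Parry, \emph{Dynamical systems on nilmanifolds}, Bull. London Math.
Soc. \textbf{2} (1970), 37--40.

\bibitem[RT21]{RT21}
S.~Richard and R.~Tiedra de Aldecoa, \emph{Decay estimates for unitary
representations with applications to continuous- and discrete-time
models}, arXiv:2109.00108 (2021).

\bibitem[Tay11]{Tay11}
M.~E.~Taylor, \emph{Partial differential equations I. Basic theory},
second ed., Applied Mathematical Sciences 115, Springer, 2011.

\bibitem[Woo16]{Woo16}
T.~D.~Wooley, \emph{Perturbations of Weyl sums}, Int. Math. Res. Not.
(2016), no.~9, 2632--2646.

\end{thebibliography}

\end{document}
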